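# Iterated sumsets stabilize by (1+o(1)) times the normalized volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb Z^d$ be finite and let $V=d!\operatorname{vol}(\operatorname{conv}A)$. We prove that the sumset $NA$ has polynomial size and stable structure for all $N\ge (d+1)V-d$. For fixed $d$ we lower both thresholds to $(1+o(1))V$ as $V\to\infty$, and the constant $1$ is best possible. This gives the asymptotic form of a bound conjectured by Granville, Smith and Walker. The same method shows that every $d$-dimensional projective toric variety of degree $V$ has a coordinate ring of regularity at most $(d+1)V$, at most $(1+o_d(1))V$, and at most $3V^2$.

## 1. Introduction

Let $d\ge1$ and let $A\subset \mathbb Z^d$ be a finite set such that $A-A$ generates $\mathbb Z^d$. Write $NA$ for the $N$-fold sumset, $H$ for the convex hull of $A$, and $\operatorname{ex}H$ for its vertex set. Put
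$$V=d!\operatorname{vol}(H),\qquad \Delta=\max_{a_0,\dots,a_d\in A}|\det(a_1-a_0,\dots,a_d-a_0)|,\qquad c=|A|-d-1 .$$
Thus $\Delta\le V$. If $A-A$ only generates a sublattice of finite index, passing to that sublattice lowers $V$ and $\Delta$. The case $c=0$ is trivial, so we assume $c\ge1$.

We study three quantities.

* Khovanskii [Kh] proved that $|NA|$ is a polynomial in $N$ for large $N$. Let $N_{\rm Kh}(A)$ be the least positive integer from which on this holds.
* Let $\mathcal P(B)$ denote the monoid generated by $B$. Granville and Shakan [GS] proved that for large $N$
$$NA=NH\cap\bigcap_{a\in \operatorname{ex}H}\big(Na+\mathcal P(A-a)\big).\tag{1}$$
Let $N_{\rm Str}(A)$ be the least positive integer from which on this holds. In [GSW] the same identity is written using the sets of lattice points missing from the monoids.
* Fix a field $\Bbbk$, and let $S\subset\mathbb Z^{d+1}$ be the monoid generated by $A\times\{1\}$. Then $\Bbbk[S]$ is the coordinate ring of a projective toric variety, not necessarily normal, of dimension $d$, degree $V$ and codimension $c$. Let $\operatorname{reg}(A)$ be the Castelnuovo–Mumford regularity of $\Bbbk[S]$. The toric ideal has regularity $\operatorname{reg}(A)+1$.

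### Previous results

The first effective bounds on both thresholds for arbitrary $A$ are due to Granville, Shakan and Walker [GShW]. The best general bounds I know of are those of Granville, Smith and Walker [GSW]:
$$N_{\rm Kh}(A)\le |A|^2\Delta-|A|+1,\tag{2}$$
$$N_{\rm Str}(A)\le (d+1)\,\kappa(A)\,\min\{V+(|\operatorname{ex}H|-d-1)\Delta,\ c\Delta\}.\tag{3}$$
Here $\kappa(A)\in[1,\Delta]$ is the largest ratio of the distances from a facet hyperplane to two points of $A$ outside it. Even in fixed dimension, (2) can be cubic in $V$, and (3) can be quadratic or worse.

The authors of [GSW] conjecture that a bound like $N_{\rm Str}(A)\le V$ holds. They also note that $N_{\rm Kh}(A)\le V-|A|+O_d(1)$ would follow from the toric case of the Eisenbud–Goto conjecture [EG], namely $\operatorname{reg}(A)\le V-c$.

Bounds linear in $V$ were known in special cases. These include $d=1$ [GW, Le], the case $|A|=d+2$ [CG], and the case where $H$ is a simplex [HS, CG, GShW]. For general simplices the bounds have leading term $(d+1)V$.

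The Eisenbud–Goto conjecture is false for general varieties, whose regularity has no polynomial bound in the degree [MP]. For toric varieties it is open, and is known for special classes; see [PS, GGG] and their references. The known general bounds are
$$\operatorname{reg}(A)+1\le \tfrac12|A|\,c\,V\qquad\text{and}\qquad \operatorname{reg}(A)+1\le V^V(V-1).$$
The first is Sturmfels's bound [St2], in the form given in [PS]. The second is a recent theorem of Caviglia and Hilmer [CH].

### New results

**Theorem 1.** *Let $\gamma=\min\{V,\ c\Delta,\ \tfrac73(d+1)\Delta\}$. Then*
$$N_{\rm Kh}(A),\ N_{\rm Str}(A)\le (d+1)\gamma-d,\qquad \operatorname{reg}(A)\le (d+1)\gamma .$$

This improves (2) and (3) for every $A$. It removes $\kappa(A)$ entirely, and gives the bounds $(d+1)V$ and $\frac73(d+1)^2\Delta$, which do not involve $|A|$. The main theorem removes the factor $d+1$ asymptotically.

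**Theorem 2.** *For every $d\ge1$ and $\varepsilon>0$ there is $V_0(d,\varepsilon)$ such that, whenever $V\ge V_0(d,\varepsilon)$,*
$$N_{\rm Kh}(A),\ N_{\rm Str}(A),\ \operatorname{reg}(A)\ \le\ (1+\varepsilon)V .$$
*For every $d\geq 1$ and every integer $V\ge d+3$ there is a set $A$ with $N_{\rm Kh}(A)=N_{\rm Str}(A)=V-d-1$ and $\operatorname{reg}(A)\ge V-d-2$.*

So in each dimension the maximum of each of the three quantities, over sets of normalized volume $V$, is $(1+o(1))V$. For $d\ge2$ this appears to be new even for simplices.

**Corollary 3.** *In every dimension, $\operatorname{reg}(A)\le 3V(V-1)$.*

I do not prove the exact inequalities $N_{\rm Str}(A)\le V$ or $\operatorname{reg}(A)\le V-c$, and the proof of Theorem 2 gives no explicit $V_0$.

### Method

The first new ingredient is an exchange theorem, proved in Section 3. A special case says that if $0\in A$ and $u\in NH$ is a sum of elements of $A$, then $u\in(N+V-1)A$. For simplices this follows from the classical pigeonhole argument on partial sums in a finite group, used in [HS, CG, GShW]. In general we replace the group by a set of $V$ states, and use Hall's theorem to decide which summand to add in each state.

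The second new ingredient is in Section 5. It shows that if several obstructions of size comparable to $V$ occur at one point, then they all come from a single direction in the lattice of relations. The exchange theorem then bounds their sum.

## 2. Notation and linear algebra

From now on we identify $a\in A$ with $(a,1)\in\mathbb Z^{d+1}$, and call the last coordinate the *degree*. The elements of $S$ of degree $N$ correspond to $NA$. Let $C$ be the real cone spanned by $A$, and let $\mathbb N=\{0,1,2,\dots\}$.

For $p\in\mathbb R^A$ write $Ap=\sum_a p_a a$. For $T\subset A$ write $\Sigma T=\sum_{a\in T}a$, let $1_T$ be the indicator vector of $T$, and let $p_T$ be the restriction of $p$ to $T$. Vectors are extended by zero when needed, and inequalities between vectors are coordinatewise. For $U\subset A$ let
$$L(U)=\{g\in\mathbb Z^U: Ag=0\}.$$
The real span of a lattice $L$ is $L_{\mathbb R}$. A *representation* of $s\in S$ is a vector $z\in\mathbb N^A$ with $Az=s$.

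**Definition.** Let $e\in A$. A point $s$ is *$e$-blocked* if $s\in S$ and $s-e\notin S$. Equivalently, $s$ has a representation, and every representation $z$ has $z_e=0$.

We use three standard facts; see [Ro] and [St1, Chapter 4]. An *elementary vector* of a subspace $W\subset\mathbb R^n$ is a nonzero vector of $W$ with minimal support. Its support determines it up to scaling.

**(F1)** Every $h\in W$ is a sum of at most $\dim W$ elementary vectors that are *conformal* to $h$. This means that each nonzero coordinate of each summand has the same sign as the corresponding coordinate of $h$.

Now let $W$ be rational of dimension $k$, and let $\Lambda=W\cap\mathbb Z^n$. Let $p_J$, for $|J|=k$, be the maximal minors of a basis matrix of $\Lambda$. Then $(\det\Lambda)^2=\sum_J p_J^2$. If $k=0$, we take $p_\emptyset=\det\Lambda=1$.

**(F2)** By Cramer's rule, each elementary vector is a positive multiple of a vector of $\Lambda$ whose entries have absolute value at most $\max|p_J|$. If $\mathbb R^n=W\oplus\mathbb R^B$, the same bound holds for the matrix entries of the projection onto $\mathbb R^B$ along $W$.

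**(F3)** If $B\subset A$ is linearly independent, then the index of $\mathbb ZB$ in $\mathbb Z^{d+1}\cap\operatorname{span}B$ is at most $\Delta$. Indeed, it divides the determinant of any basis in $A$ extending $B$. For $\Lambda=L(U)$, the minor $p_J$ is nonzero exactly when $U\setminus J$ is a basis of $\operatorname{span}U$, and then
$$|p_J|=[\mathbb ZU:\mathbb Z(U\setminus J)]\le\Delta .$$

## 3. The exchange theorem

We will need to identify generators with one another, so we allow torsion. A *configuration* is an abelian group $G$, a finite nonempty family of generators $(a_i)_{i\in I}$, and a homomorphism $\deg:G\to\mathbb Z$ with $\deg a_i=1$ for all $i$. Its *relation lattice* is $L=\ker(\mathbb Z^I\to G)$.

Write $\bar f$ for the image of $f\in G$ in $G\otimes\mathbb R\cong\mathbb R^r$. Normalize Lebesgue measure so that the image $\bar G$ of $G$ has covolume $|G_{\rm tors}|$. Then $r$ independent elements of $G$ span a parallelepiped whose measure is the index of the subgroup they generate. The *volume* $\nu$ of the configuration is $r!$ times the measure of $\operatorname{conv}(0,\bar a_i:i\in I)$. For $A\subset\mathbb Z^{d+1}$ it equals $V$.

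**Theorem 4.** *Consider a configuration of volume $\nu$. Let $e\in I$ and $z\in\mathbb N^I$. Suppose that some $h\in L_{\mathbb R}$ satisfies $z+h\ge0$ and $h_e\ge\nu$. Then some $g\in L$ satisfies $z+g\ge0$ and $1\le g_e\le\nu$.*

*Proof.* Replacing $z_e$ by $0$ preserves the hypothesis and strengthens the conclusion, so assume $z_e=0$. In this proof $C$ is the cone spanned by the $\bar a_i$.

*A decomposition of the cone.* Triangulate each facet of $C$ that does not contain $\bar a_e$, using the generators, and adjoin $e$ to each maximal simplex. This gives bases $\sigma\subset I$, all containing $e$, whose cones $C_\sigma$ cover $C$ and have disjoint interiors. Let $m_\sigma$ be the index in $G$ of the subgroup generated by $(a_j)_{j\in\sigma}$. Then $\sum_\sigma m_\sigma=\nu$.

Let $\ell_\sigma(u)$ be the coefficient of $\bar a_e$ when $u$ is written in the basis $\sigma$. This linear form vanishes on a facet of $C$ and is nonnegative on $C$. We claim that
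$$\sum_\sigma m_\sigma\,\ell_\sigma(\bar a_i)\le\nu\qquad\text{for every }i\in I.\tag{4}$$
The term indexed by $\sigma$ is the absolute determinant of the family obtained from $\sigma$ by replacing $e$ with $i$. The full-dimensional cones spanned by these families have disjoint interiors. Indeed, a ray starting at an interior point of such a cone, with direction $-\bar a_i$, leaves $C$ through the relative interior of the cone spanned by $\sigma\setminus\{e\}$, and this determines $\sigma$. Comparing volumes gives (4).

*States.* Choose $\delta\in G\otimes\mathbb R$ so that no point of $\delta+\bar G$ has an integer coordinate in any of the bases $\sigma$. Call $f\in G$ a *state of type $\sigma$* if all the $\sigma$-coordinates of $\delta+\bar f$ lie in $(0,1)$. There are exactly $m_\sigma$ states of type $\sigma$, one in each coset of the corresponding subgroup. No state has two types, so there are $\nu$ states in total.

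*Matching.* Take $z_i$ distinct tokens labelled $i$, for each $i\in I$. Give the weight $\ell_\sigma(\bar a_i)\ge0$ to each pair consisting of a state of type $\sigma$ and a token labelled $i$. By (4), the total weight at each token is at most $\nu$. The total weight at a state of type $\sigma$ is
$$\sum_i z_i\ell_\sigma(\bar a_i)=\sum_i(z_i+h_i)\ell_\sigma(\bar a_i)\ge h_e\ge\nu .$$
Hence any $k$ states are joined by pairs of positive weight to at least $k$ tokens. By Hall's theorem we can assign distinct tokens to the states, so that a state $f$ of type $\sigma$ receives a token whose label $i(f)$ satisfies $\ell_\sigma(\bar a_{i(f)})>0$.

*Transitions.* For each state $f$, the point $\delta+\bar f+\bar a_{i(f)}$ lies in the interior of some $C_{\sigma'}$. Let $n(f)\in\mathbb N^{\sigma'}$ consist of the integer parts of its $\sigma'$-coordinates. Then, in $G$,
$$f+a_{i(f)}=f'+\sum_j n_j(f)a_j\tag{5}$$
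for a state $f'$ of type $\sigma'$.

For $u\in C$ put $\phi(u)=\max\{t:u-t\bar a_e\in C\}$. This function equals $\ell_\sigma$ on $C_\sigma$, and it does not decrease when a vector of $C$ is added. If $f$ has type $\sigma$, then $\delta+\bar f$ is interior to $C_\sigma$. So $\phi$ increases strictly on an initial part of the segment from $\delta+\bar f$ to $\delta+\bar f+\bar a_{i(f)}$. Therefore
$$\phi(\delta+\bar f)<\phi(\delta+\bar f+\bar a_{i(f)})=\phi(\delta+\bar f')+n_e(f).\tag{6}$$

The map $f\mapsto f'$ on the finite set of states has a cycle $Z$. Put
$$g=\sum_{f\in Z}\big(n(f)-1_{\{i(f)\}}\big).$$
Summing (5) over $Z$ gives $g\in L$. The assigned tokens are distinct, so $z+g\ge0$. No token is labelled $e$, so summing (6) gives $g_e=\sum_{f\in Z}n_e(f)>0$. Finally, taking degrees gives $\sum_{f\in Z}\sum_j n_j(f)=|Z|\le\nu$, so $g_e\le\nu$. ∎

**Lemma 5.** *The volume of a configuration does not increase when we*

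1. *pass to a nonempty subfamily and the subgroup it generates, or*
2. *identify two generators $a_i,a_j$, replacing $G$ by $G/\mathbb Z(a_i-a_j)$.*

*Proof.* (1) Let $G'$ be the subgroup, and triangulate the cone of the subfamily. Fix a set $B$ of generators that is a basis of $G\otimes\mathbb R$ modulo $G'\otimes\mathbb R$. As $\sigma$ runs over the maximal simplices, the cones spanned by $\sigma\cup B$ have disjoint interiors. Also $G'/\mathbb Z\sigma$ injects into $G/\mathbb Z(\sigma\cup B)$. Now sum the orders of these groups.

(2) Put $b=a_i-a_j$. If $b$ is torsion, the real polytope is unchanged and the measure is divided by the order of $b$.

Otherwise, the measure on $G\otimes\mathbb R$ is the product of the normalized measure on the quotient and length in units of $\bar b$. Project $\operatorname{conv}(0,\bar a_k:k\in I)$ along $\bar b$. The fibre length is a nonnegative concave function on the $(r-1)$-dimensional image. Its maximum is at least $1$, so its average is at least $1/r$. This is the required inequality. ∎

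We return to $A$. The next statement keeps the nonnegativity constraints on a set $F$, drops them on a set $R$, and controls a sum of coordinates in $R$.

**Corollary 6.** *Let $F,R\subset A$ be disjoint, let $R^+\subset R$, and put $\psi(h)=\sum_{i\in R^+}h_i$. Let $z\in\mathbb N^F$ and $b>0$. Suppose that some $h\in L(F\cup R)_{\mathbb R}$ satisfies $z+h_F\ge0$ and $\psi(h)\ge V+b$. Then some $g\in L(F\cup R)$ satisfies*
$$z+g_F\ge0,\qquad b\le\psi(g)\le V+b .$$

*Proof.* Pass to the subfamily $F\cup R$. Identify all elements of $R^+$ to one generator, and all elements of $R\setminus R^+$, if there are any, to another. By Lemma 5 the new configuration has volume at most $V$. Its relation lattice is the image of $L(F\cup R)$ under summation of the coordinates in each of the two blocks.

Extend $z$ by $0$ at the first new generator and by a sufficiently large integer at the second. Theorem 4 gives $g\in L(F\cup R)$ with $z+g_F\ge0$ and $1\le\psi(g)\le V$.

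If $\psi(g)<b$, then $\psi(h-g)>V$. So we can repeat the argument with $z+g_F$ and $h-g$, and add the resulting relation to $g$. Each repetition increases $\psi(g)$ by an amount between $1$ and $V$. Stop as soon as $\psi(g)\ge b$. ∎

## 4. One blocked element

**Proposition 7.** *Let $s$ be $e$-blocked, and suppose that $s-te\in C$ with $t>0$.*

*(a) We have $t<\gamma$.*

*(b) If $t\ge\eta V$ with $\eta>0$, then $s$ has a representation whose support has size bounded in terms of $d$ and $\eta$.*

The inequality $t<V$ comes from Theorem 4. The rest combines the proximity argument of Cook, Gerards, Schrijver and Tardos [CGST] with the bipyramid argument of Aliev, Celaya and Henk [ACH]. Part (b) also follows from the results of [ACH]; we include the proof.

*Proof.* We may take $t$ maximal. Let $z$ be the lexicographically least representation of $s$. Let $x$ be a vertex of the polytope $\{p\ge0:Ap=s\}$ that maximizes the $e$-coordinate. Then $x_e=t$, $z_e=0$ and $|\operatorname{supp}x|\le d+1$. Put $h=x-z$. Since $s$ is $e$-blocked, Theorem 4 gives $t<V$.

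Let $U=(\operatorname{supp}x\cup\operatorname{supp}z)\setminus\{e\}$ and $k=\operatorname{rank}L(U)$. Then $|U|\le k+d+1$. Since $h_e>0$, we have $e\in\operatorname{span}U$, and $L(U\cup\{e\})$ has rank $k+1\le c$.

By (F1)–(F3), $h=\sum_j\lambda_ju_j$ with at most $k+1$ terms, where $\lambda_j>0$ and the $u_j$ are integer relations conformal to $h$ with entries bounded by $\Delta$. If $(u_j)_e>0$, then $\lambda_j<1$, since otherwise $z+u_j$ would be a representation using $e$. Hence
$$t<(k+1)\Delta\le c\Delta.\tag{7}$$

For $i\in U$ put $\omega_i=2$ if $z_i>0$, and $\omega_i=1$ otherwise. At most $d$ of the $\omega_i$ equal $1$. Define
$$B=\{y\in L(U)_{\mathbb R}:|y_i|<\omega_i\text{ for all }i\},\qquad B^*=\{\theta h+(1-|\theta|)y:\ |\theta|<1,\ y\in B\}.$$
The set $B^*$ is convex and symmetric. We claim that it contains no nonzero $g\in L(U\cup\{e\})$.

Suppose it does. By symmetry assume $\theta\ge0$. All coordinates of the integer vector $z+g=\theta x+(1-\theta)(z+y)$ exceed $-1$, so $z+g$ is a representation of $s$. If $\theta>0$, it uses $e$, which is impossible. If $\theta=0$, then both $z+g$ and $z-g$ are representations, contradicting the choice of $z$. This proves the claim.

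Let $q=[\mathbb Z(U\cup\{e\}):\mathbb ZU]$. This is the least positive $e$-coordinate of a vector in $L(U\cup\{e\})$. Minkowski's theorem gives
$$\frac{2t}{(k+1)q}\cdot\frac{\operatorname{vol}_k B}{\det L(U)}\le2^{k+1}.$$
Vaaler's theorem [Va] says that a central $k$-dimensional section of $(-1,1)^U$ has volume at least $2^k$. Apply it after dividing the $i$-th coordinate by $\omega_i$. With $p_J$ the minors of $L(U)$, the Cauchy–Binet formula gives
$$\frac{\operatorname{vol}_k B}{\det L(U)}\ge 2^k\Big(\sum_{|J|=k}p_J^2\prod_{i\in J}\omega_i^{-2}\Big)^{-1/2}.$$
By (F3), each nonzero $q|p_J|$ equals $[\mathbb Z(U\cup\{e\}):\mathbb Z(U\setminus J)]$ and is at most $\Delta$. Moreover, with $k_0=1+d\log_25$,
$$\sum_{|J|=k}\prod_{i\in J}\omega_i^{-2}\le4^{-k}\prod_{i\in U}\Big(1+\frac4{\omega_i^2}\Big)\le4^{-k}\,5^d\,2^{k+1}=2^{k_0-k}.$$
Therefore
$$t\le(k+1)\,2^{(k_0-k)/2}\Delta.\tag{8}$$

The right side of (8) is decreasing in $k$ for $k\ge k_0$. Using (7) when $k\le k_0$ and (8) otherwise, we get $t\le(k_0+1)\Delta<\frac73(d+1)\Delta$. This proves (a).

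If $t\ge\eta V\ge\eta\Delta$, then (8) bounds $k$ in terms of $d$ and $\eta$. Since $|\operatorname{supp}z|\le k+d+1$, this proves (b). ∎

## 5. Several blocked elements

Proposition 7 bounds one coordinate by $V$. We now bound a sum of such coordinates by $(1+o(1))V$.

**Proposition 8.** *Fix $d$ and $\varepsilon,\eta>0$. The following holds whenever $V$ is sufficiently large in terms of $d,\varepsilon,\eta$.*

*Let $v=Ax\in\mathbb Z^{d+1}$, where $x\in\mathbb R_{\ge0}^A$ has at most $d+1$ nonzero coordinates. Let $E\subset A$. Suppose that for every $e\in E$ we have $x_e\ge\eta V$, and that there is $T_e\subset E$ for which $v-\Sigma T_e$ is $e$-blocked. Then*
$$\sum_{e\in E}x_e\le(1+\varepsilon)V.$$

*Proof.* Suppose there is a sequence of counterexamples with $V\to\infty$. The symbols $O,o,\ll,\gg,\asymp$ refer to this sequence. Implied constants may depend on the sequence, but not on its individual members. We pass to subsequences freely and discard initial terms. For vectors, $O(K)$ denotes a vector of ordinary Euclidean length $|\cdot|$ at most $O(K)$.

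**Step 1: reduction to boundedly many generators.**

Put $s_e=v-\Sigma T_e$. Then $s_e-(x_e-1)e\in C$. By Proposition 7(b), $s_e$ has a representation $y^e$ with support of bounded size. Let $U$ be the union of the supports of $x$ and of all the $y^e$. After passing to a subsequence and relabelling, $U$ and $E\subset U$ are fixed index sets.

Put $L=L(U)$. By (F3), $\det L=O(V)$. The polytope
$$P=\{p\in\mathbb R_{\ge0}^U:Ap=v\}$$
contains $x$ and the integer points $z^e=y^e+1_{T_e}$.

Let $w_i=1+\max_{p\in P}p_i$. We may assume that $U=F\sqcup M$, where $w_i=O(1)$ for $i\in F$ and $w_i\to\infty$ for $i\in M$. Note that $E\subset M$. Averaging points that maximize the individual coordinates gives a point $p^\circ\in P$ with $p^\circ_i\gg w_i$ for all $i\in M$.

Define a second Euclidean norm by
$$\|h\|^2=\sum_{i\in U}h_i^2/w_i^2 .$$
Then $\|h\|\le|h|$, and $P$ has bounded diameter in the norm $\|\cdot\|$.

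We may assume that $L$ has constant rank, and that each of its successive minima for $\|\cdot\|$ either tends to $0$ or is bounded away from $0$. Let $W$ be the span of independent lattice vectors attaining the minima that tend to $0$. Put
$$L'=L\cap W=\mathbb Z^U\cap W,\qquad D=\det L'\ge1,$$
where the determinant is taken in the ordinary norm. The following properties hold.

* $W\subset\mathbb R^M$, because an integer vector $g$ with $\|g\|=o(1)$ vanishes on $F$.
* Every point of $W$ is within $\|\cdot\|$-distance $o(1)$ of $L'$.
* Every vector $g\in L\setminus L'$ has $\|g\|\gg1$. By the previous property, it also has $\|\cdot\|$-distance $\gg1$ from $W$.

**Step 2: two consequences of blocking.**

*Claim A. There is no subsequence along which one can find $z\in\mathbb Z^U$ and $p\in P$ with*
$$Az=v,\qquad z_F\ge0,\qquad z\in p+W+O(1),\qquad p_i\gg w_i\ \text{ for all } i\in M.$$

Suppose there is. Adding a suitable vector of $L'$ to $z$ gives an integer vector $z'$ with $Az'=v$ and $z'_F=z_F\geq 0$, and with
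$$z'_i=p_i+O(1)+o(w_i)\ge2\qquad(i\in M).$$
For any $e\in E$, the vector $z'-1_{T_e}$ is then a representation of $s_e$ that uses $e$. This is impossible.

*Claim B. Let $e\in E$, and let $K\ge1$, possibly unbounded along the sequence. If $p\in z^e+W+O(K)$ and all coordinates of $p$ are at least $-O(K)$, then $p_e\le O(KD)$.*

Write $p=y^e+h+O(K)$ with $h\in W$. Then every coordinate of $y^e+h$ is at least $-K'$, for some $K'$ with $1\le K'=O(K)$. By (F1) and (F2), $h=\sum_j\lambda_ju_j$ with at most $|U|$ terms, where $\lambda_j>0$ and the $u_j\in L'$ are conformal to $h$ with entries bounded by $D$.

Suppose $(u_j)_e>0$. Since $s_e$ is $e$-blocked, $y^e+u_j$ has a negative coordinate, say the $i$-th. Then
$$\lambda_j(y^e_i+1)\le-\lambda_j(u_j)_i\le-h_i\le y_i^e+K',$$
so $\lambda_j\le K'$. It follows that $h_e\le|U|K'D$. Since $y^e_e=0$, the claim follows.

**Step 3: there is exactly one long direction.**

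Let $Q=L_{\mathbb R}/W$, with the quotient norms $|\cdot|_Q$ and $\|\cdot\|_Q$. Choose a basis of $Q$ that is orthonormal for $\|\cdot\|_Q$ and orthogonal for $|\cdot|_Q$. Let $\alpha_1\ge\alpha_2\ge\dots\ge1$ be the $|\cdot|_Q$-lengths of its vectors.

The lattice $L/L'$ has covolume $(\det L)/D$ for $|\cdot|_Q$. By Step 1 and Minkowski's theorem, it has covolume $\gg1$ for $\|\cdot\|_Q$. The ratio of these covolumes is $\prod_j\alpha_j$, so
$$D\prod_j\alpha_j=O(V).\tag{9}$$

We must have $Q\ne0$ and $\alpha_1\to\infty$. Otherwise, along a subsequence, $z^e\in p^\circ+W+O(1)$, contrary to Claim A. Also $x\in z^e+W+O(\alpha_1)$, so Claim B gives $V\ll x_e\ll D\alpha_1$. Together with (9), these facts yield
$$D=o(V),\qquad D\alpha_1\asymp V,\qquad \alpha_j=O(1)\ \text{ for } j\ge2.\tag{10}$$

Lift the first basis vector to $\xi\in L_{\mathbb R}$ with $\|\xi\|=1$. Thus $|\xi_i|\le w_i$ for all $i$, and $\xi\in W+O(\alpha_1)$. Let $t:L_{\mathbb R}\to\mathbb R$ be the first coordinate in our basis of $Q$. It vanishes on $W$, and $t(\xi)=1$. By (10), every $h\in L_{\mathbb R}$ satisfies
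$$|t(h)|\le\|h\|_Q,\qquad h\in t(h)\xi+W+O(\|h\|_Q).\tag{11}$$

Put $t_e=t(z^e-x)=O(1)$. By (11), $x\in z^e+W+O(1+\alpha_1|t_e|)$. Claim B now gives $V\ll D+V|t_e|$, so $|t_e|\asymp1$. After replacing $\xi$ and $t$ by their negatives if necessary, some $t_e$ is negative.

Let $t^-$ and $t^+$ be the least and greatest elements of $\{0\}\cup\{t_e:e\in E\}$. Put $\ell=t^+-t^-$, so that $\ell\asymp1$.

**Step 4: an upper bound for $\sum_{e\in E}x_e$.**

The space $W+\mathbb R\xi$ has finitely many elementary vectors $u$ with $t(u)=1$, and by (F1) it has at least one. Choose one that maximizes
$$\mu=\tfrac12\sum_i|u_i|.$$
The coordinates of a relation sum to zero. So $\mu$ is both the sum of the positive parts of the $u_i$ and the sum of their negative parts.

Suppose that $t^+>0$, and let $e^+$ attain it. By (11) there is $h\in W+\mathbb R\xi$ with $t(h)=t^+$ and $x+h=z^{e^+}+O(1)$. Decompose $h$ in $W+\mathbb R\xi$ as in (F1). Keep the summands on which $t$ is positive, and scale their sum down to a vector $h'$ with $t(h')=t^+$. Each $h'_i$ lies between $0$ and $h_i$, and the choice of $\mu$ gives
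$$\sum_i\max(0,-h_i')\le\mu t^+.$$

For $e\in E$ with $t_e>0$, consider $p=x+(t_e/t^+)h'$. Its coordinates are at least $-O(1)$, and (11) gives $p\in z^e+W+O(1)$. By Claim B, $p_e\le O(D)$. Hence $x_e\le\max(0,-h'_e)+O(D)$. Summing,
$$\sum_{e:\,t_e>0}x_e\le\mu t^++O(D).$$
This also holds when $t^+=0$, as the sum is then empty. The same argument with signs reversed bounds the sum over $t_e<0$ by $\mu|t^-|+O(D)$. Since $D=o(V)$ and we have a sequence of counterexamples,
$$\mu\ell\ge(1+\varepsilon-o(1))V.\tag{12}$$

**Step 5: applying the exchange theorem.**

Since $u$ is elementary and $u\notin W$, no nonzero vector of $W$ is supported in $\operatorname{supp}u$. So we can extend $M\cap\operatorname{supp}u$ to a set $R\subset M$ with $\mathbb R^M=W\oplus\mathbb R^R$.

Let $\pi$ be the projection of $\mathbb R^U$ onto $\mathbb R^{F\cup R}$ along $W$. It preserves the $F$-coordinates and maps $L_{\mathbb R}$ into $L(F\cup R)_{\mathbb R}$. By (F2) its operator norm is $O(D)$. Since $u=\pi\xi$, we have $\mu=O(D\alpha_1)=O(V)$. With (12), this gives $\mu\asymp V$.

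Let $R^+=\{i\in R:u_i>0\}$ and $\psi(h)=\sum_{i\in R^+}h_i$. As $u_F=\xi_F=O(1)$, we have $\psi(u)=\mu+O(1)$. Applying $\psi\circ\pi$ to (11) gives
$$\psi(\pi h)=\mu\,t(h)+O(D\|h\|_Q)\qquad(h\in L_{\mathbb R}).\tag{13}$$

Let $z$ be one of the points $z^e$ with $t_e=t^-$. Choose $p^+$ among $x$ and the $z^e$ with $t(p^+-x)=t^+$. The vector $h=\pi(p^+-z)$ satisfies $z_F+h_F=p^+_F\ge0$. By (12) and (13),
$$\psi(h)=\mu\ell+o(V)\ge(1+\varepsilon/2)V.$$
Corollary 6, with $b=\varepsilon V/2$, gives $g\in L(F\cup R)$ such that
$$z_F+g_F\ge0,\qquad \varepsilon V/2\le\psi(g)\le(1+\varepsilon/2)V.\tag{14}$$

**Step 6: $\|g\|_Q$ is bounded.**

Suppose instead that $\rho=\|g\|_Q\to\infty$ along a subsequence. Since $\pi g=g$, (13) and (14) give $\mu t(g)=O(V+D\rho)$, so $t(g)=o(\rho)$. By (11), $g/\rho$ is congruent modulo $W$ to a vector $g'\in L_{\mathbb R}$ of the form $o(1)\xi+O(1)$. In particular,
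$$g'_i=o(w_i)\quad(i\in M),\qquad g'_i=g_i/\rho\ge-z_i/\rho=-o(1)\quad(i\in F).$$
But $\|g'\|\ge\|g'\|_Q=1$. Hence some $j\in F$ has $g'_j\ge1/(2|U|)$.

For any fixed $K>0$, the point $\frac12(p^\circ+z+Kg')$ eventually lies in $P$. Its $M$-coordinates are nonnegative because $p_i^\circ\gg w_i$. Its $F$-coordinates are nonnegative by (14), once $K\le\rho$. Its $j$-th coordinate is at least $K/(4|U|)$. For large $K$ this contradicts the boundedness of the weights on $F$.

**Step 7: the contradiction.**

By Step 6 and (13), $t(g)=\psi(g)/\mu+o(1)$. From (12), (14) and $\mu\asymp V$ we obtain
$$t(g)\gg1,\qquad \ell-t(g)\gg1 .$$
Since $t(p^\circ-z)=O(1)$ and $\ell\asymp1$, a sufficiently small constant $\theta>0$ makes
$$\theta'=\frac{t(g)-\theta\,t(p^\circ-z)}{\ell}$$
lie in $[0,1-\theta]$. Then
$$p=z+\theta(p^\circ-z)+\theta'(p^+-z)$$
belongs to $P$, and $p_i\ge\theta p_i^\circ\gg w_i$ for $i\in M$.

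The vector $z+g-p\in L_{\mathbb R}$ has $t(z+g-p)=0$ and $\|z+g-p\|_Q=O(1)$. By (11), $z+g\in p+W+O(1)$. The vector $z+g$ is integral, $A(z+g)=v$, and $(z+g)_F\ge0$. This contradicts Claim A. ∎

## 6. The upper bounds in Theorems 1 and 2

Lift the vertices of $H$ to generic heights and take the lower hull. This gives a triangulation of $C$ whose faces $\tau$ are linearly independent sets of vertices, so $|\tau|\le d+1$. It also gives a convex, positively homogeneous function $\varphi$ on $C$ such that
$$\varphi(u+u')\le\varphi(u)+\varphi(u'),$$
with equality exactly when $u$ and $u'$ lie in a common cone of the triangulation.

Let $C^\circ_\tau$ be the set of combinations of the elements of $\tau$ with strictly positive coefficients. These sets partition $C$, with $C_\emptyset^\circ=\{0\}$.

For Theorem 2 we will obtain the bound $(1+\varepsilon+(d+1)\eta)V+1$ for all large $V$. Since $\varepsilon,\eta>0$ are arbitrary, this suffices.

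### 6.1. The structure threshold

Call a lattice point $v\in C\setminus S$ *bad* if, for every vertex $e$, there is $j\in\mathbb N$ with $v+je\in S$. For $v=(u,N)$ and $e=(a,1)$, this last condition says exactly that $u\in Na+\mathcal P(A-a)$. So (1) holds for $N$ if and only if there is no bad point of degree $N$.

Let $v=\sum_{e\in\tau}x_ee\in C_\tau^\circ$ be bad. For $e\in\tau$, take the least $j\ge1$ with $v+je\in S$. Then $v+je$ is $e$-blocked, and subtracting $(x_e+j)e$ leaves it in $C$. By Proposition 7(a), $x_e<\gamma-1$. Hence $\deg v\le(d+1)(\gamma-1)$, and
$$N_{\rm Str}(A)\le(d+1)\gamma-d .$$

If there are bad points, take $v$ of largest degree among them. For each vertex $e$, the point $v+e$ is not bad, so it lies in $S$ and is $e$-blocked. Let $E=\{e\in\tau:x_e\ge\eta V\}$. Apply Proposition 8 to $v+\Sigma E$, with $T_e=E\setminus\{e\}$. For large $V$ it gives $\sum_{e\in E}x_e\le(1+\varepsilon)V$. Therefore
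$$N_{\rm Str}(A)=\deg v+1\le(1+\varepsilon+(d+1)\eta)V+1.$$

### 6.2. Critical points

For a lattice point $v=\sum_{e\in\tau}x_ee\in C^\circ_\tau$, define
$$\Gamma_v=\{T\subset\tau:\ v-\Sigma T\in S\cap C_\tau^\circ\}.$$
This family is closed under taking subsets. It is a version of the usual Koszul simplicial complex [MS]. Call $v$ *critical* if the augmented chain complex of $\Gamma_v$ over $\Bbbk$ is not exact. If $\Gamma_v$ has no faces, this chain complex is zero.

**Lemma 9.** *Let $v\in C_\tau^\circ$ be critical. Then $\deg v\le|\tau|\gamma$. If $V$ is large in terms of $d,\varepsilon,\eta$, then also $\deg v\le(1+\varepsilon+(d+1)\eta)V$.*

*Proof.* Let $E$ be any subset of $\{e\in\tau:x_e>1\}$. Filter the chain complex by $|T\setminus E|$. The associated graded complex is a direct sum, up to shifts, of the augmented chain complexes of
$$\Gamma_{v,T'}=\{T\subset E:T\cup T'\in\Gamma_v\},\qquad T'\subset\tau\setminus E.$$
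One of these is not exact. For that $T'$, the family $\Gamma_{v,T'}$ is nonempty and is not a cone.

Put $v'=v-\Sigma T'$. It lies in $C_\tau^\circ$ and has the same $E$-coordinates as $v$. For each $e\in E$ there is $T_e\in\Gamma_{v,T'}$ with $T_e\cup\{e\}\notin\Gamma_{v,T'}$; in particular $e\notin T_e$. Since $x_e>1$, the point $v'-\Sigma T_e-e$ lies in $C_\tau^\circ$, so it does not lie in $S$. Thus $v'-\Sigma T_e$ is $e$-blocked.

First take $E=\{e\}$, where $x_e>1$. Then $v'$ is $e$-blocked and $v'-x_ee\in C$. Proposition 7(a) gives $x_e<\gamma$. Since $\gamma\ge1$, every $x_e$ is at most $\gamma$, which proves the first bound.

For the second bound, take $E=\{e\in\tau:x_e\ge\eta V\}$ and apply Proposition 8 to $v'$. ∎

Let $\beta_\tau$ be the largest degree of a critical point in $C_\tau^\circ$. Such points exist, since an element of $S\cap C_\tau^\circ$ of least degree is critical.

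### 6.3. The Khovanskii threshold

We have the identity of formal power series
$$(1-X)^{|\tau|}\sum_{s\in S\cap C_\tau^\circ}X^{\deg s}=\sum_{v\in\mathbb Z^{d+1}\cap C_\tau^\circ}X^{\deg v}\sum_{T\in\Gamma_v}(-1)^{|T|}.$$
The inner sum vanishes unless $v$ is critical. So the right side is a polynomial of degree at most $\beta_\tau$.

For $k\ge1$, the coefficient of $X^N$ in $X^j/(1-X)^k$ agrees with a polynomial in $N$ for all $N\ge j-k+1$. The empty face contributes only in degree $0$. Summing over $\tau$ gives
$$N_{\rm Kh}(A)\le\max_\tau\,(\beta_\tau-|\tau|+1).$$
By Lemma 9 this is at most $(d+1)(\gamma-1)+1$. For large $V$ it is also at most $(1+\varepsilon+(d+1)\eta)V+1$.

### 6.4. Regularity

We use the following standard facts [Ei]. The regularity of a finitely generated graded module over a standard graded polynomial ring is the largest $j-i$ for which its $i$-th Koszul homology is nonzero in degree $j$. It can also be computed from local cohomology, so it is unchanged on restricting to a subset of the variables over which the module is still finitely generated. In a short exact sequence, the regularity of the middle term is at most the larger of the other two.

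The ring $\Bbbk[S]$ is a finitely generated module over $\Bbbk[X_e:e\in\operatorname{ex}H]$. Define another module $\mathcal M$, with basis $\{[s]:s\in S\}$, by
$$X_e[s]=\begin{cases}[s+e]&\text{if }\varphi(s+e)=\varphi(s)+\varphi(e),\\0&\text{otherwise.}\end{cases}$$
These operators commute, because $X_eX_{e'}[s]\ne0$ exactly when $\varphi(s+e+e')=\varphi(s)+\varphi(e)+\varphi(e')$.

The Koszul complex of $\Bbbk[S]$ has a basis of pairs $(s,T)$, with $s\in S$ and $T\subset\operatorname{ex}H$. Filter it by $\varphi(s)+\sum_{e\in T}\varphi(e)$, which the differential does not increase. The filtration is finite in each degree, and the associated graded complex is the Koszul complex of $\mathcal M$. So the Koszul homology of $\Bbbk[S]$ vanishes wherever that of $\mathcal M$ does.

Let $s\in S\cap C_\tau^\circ$. If $e\in\tau$, then $X_e[s]=[s+e]$. If $e\notin\tau$, then either $X_e[s]=0$ or $s+e\in C^\circ_{\tau\cup\{e\}}$. Thus $\mathcal M$ has a finite filtration, by the size of $\tau$, whose quotients are direct sums of modules $\mathcal M_\tau$. Here $\mathcal M_\tau$ has basis $S\cap C_\tau^\circ$, and $X_e$ acts by translation for $e\in\tau$ and by zero otherwise.

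In multidegree $v$, the Koszul complex of $\mathcal M_\tau$ over $\Bbbk[X_e:e\in\tau]$ is the augmented chain complex of $\Gamma_v$. So $\mathcal M_\tau$ is finitely generated and has regularity at most $\beta_\tau$. Consequently
$$\operatorname{reg}(A)\le\operatorname{reg}\mathcal M\le\max_\tau\beta_\tau .$$
Lemma 9 now completes the proof of Theorem 1 and of the upper bounds in Theorem 2. ∎

## 7. Sharpness, and the proof of Corollary 3

**The examples in Theorem 2.** Let $n\ge3$, and let $b_1,\dots,b_{d-1}$ be the standard basis of $\mathbb Z^{d-1}$. In $\mathbb Z\times\mathbb Z^{d-1}$ take
$$A=\big(\{0,1,n,n+1\}\times\{0\}\big)\cup\big(\{0,1\}\times\{b_1,\dots,b_{d-1}\}\big).$$
Its hull is spanned by parallel segments of lengths $n+1,1,\dots,1$ over the vertices of a unimodular simplex. So $V=n+d$.

Let $y\in\mathbb N^{d-1}$ have coordinate sum $k\le N$. The fibre of $NH$ over $y$ is $[0,(N-k)n+N]$, and the fibre of $NA$ is
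$$\{jn+i:\ 0\le j\le N-k,\ 0\le i\le N\}.$$
Hence, for $N\ge1$, we have $NA=NH\cap\mathbb Z^d$ exactly when $N\ge n-1$.

It follows that Khovanskii's polynomial is the Ehrhart polynomial of $H$, and that every lattice point of $C\setminus S$ is bad. Therefore
$$N_{\rm Kh}(A)=N_{\rm Str}(A)=n-1=V-d-1.$$
The Hilbert function agrees with the Hilbert polynomial in all degrees above the regularity, so $\operatorname{reg}(A)\ge V-d-2$. ∎

**Proof of Corollary 3.** An element of $A$ that occurs in no relation is a free polynomial variable of $\Bbbk[S]$. Deleting it changes neither the regularity nor the degree. So assume that every element occurs in a relation. By Theorem 1, it suffices to prove that $d+1\le3(V-1)$.

Choose sets $A_1,A_2,\dots$ successively, where $A_j$ is a minimal subset of the remaining elements that is linearly dependent modulo the span of the earlier sets. Since every element occurs in a relation, this process exhausts $A$. Each step raises the dimension of the space of relations by one. So there are $c$ steps, and
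$$d+1=\sum_{j=1}^c(|A_j|-1).$$

The dependence on $A_j$ is unique up to scaling and has no zero coefficient. Choose its sign so that the set $A_j^+$ of elements with positive coefficient has size $n_j\ge|A_j|/2$. Deleting one element from each $A_j^+$ leaves a basis of $\mathbb R^{d+1}$.

The cones of these $\prod_j n_j$ bases have disjoint interiors. To see this, suppose that two of them share an interior point, and subtract its two expressions to get a relation $h$. Let $j$ be the last index at which the deleted elements differ. By descending induction, $h$ vanishes on $A_k$ for each $k>j$: its restriction there is a multiple of the dependence, and it vanishes at the common deleted element. So $h_{A_j}$ is a multiple of the dependence on $A_j$. But it has opposite signs at the two deleted elements of $A_j^+$, a contradiction.

Hence $V\ge\prod_j n_j\ge1+\sum_j(n_j-1)$. We also have $c\le V-1$, the classical inequality between the codimension and the degree of a nondegenerate projective variety [Ei]. Therefore
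$$d+1\le\sum_{j=1}^c(2n_j-1)\le2(V-1)+c\le3(V-1).\qquad∎$$

## References

[ACH] I. Aliev, M. Celaya, M. Henk, *Sparsity and integrality gap transference bounds for integer programs*, arXiv:2311.06605.

[CG] M. J. Curran, L. Goldmakher, *Khovanskii's theorem and effective results on sumset structure*, Discrete Analysis 2021, Paper No. 27.

[CGST] W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos, *Sensitivity theorems in integer linear programming*, Math. Programming 34 (1986), 251–264.

[CH] G. Caviglia, K. Hilmer, *Bounds for regularity of toric varieties in terms of multiplicity*, arXiv:2610.03368.

[EG] D. Eisenbud, S. Goto, *Linear free resolutions and minimal multiplicity*, J. Algebra 88 (1984), 89–133.

[Ei] D. Eisenbud, *The Geometry of Syzygies*, Springer, 2005.

[GGG] I. García-Marco, P. Gimenez, M. González-Sánchez, *Castelnuovo–Mumford regularity of toric varieties with at most one singular point*, arXiv:2603.18162.

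[GS] A. Granville, G. Shakan, *The Frobenius postage stamp problem, and beyond*, Acta Math. Hungar. 161 (2020), 700–718.

[GShW] A. Granville, G. Shakan, A. Walker, *Effective results on the size and structure of sumsets*, Combinatorica 43 (2023), 1139–1178.

[GSW] A. Granville, J. Smith, A. Walker, *Improved stability for the size and structure of iterated sumsets in $\mathbb Z^d$*, Combinatorial Theory 5(3) (2025), #16; arXiv:2406.03275.

[GW] A. Granville, A. Walker, *A tight structure theorem for sumsets*, Proc. Amer. Math. Soc. 149 (2021), 4073–4082.

[HS] L. T. Hoa, J. Stückrad, *Castelnuovo–Mumford regularity of simplicial toric rings*, J. Algebra 259 (2003), 127–146.

[Kh] A. G. Khovanskii, *The Newton polytope, the Hilbert polynomial and sums of finite sets*, Funktsional. Anal. i Prilozhen. 26(4) (1992), 57–63.

[Le] V. F. Lev, *The structure of higher sumsets*, Proc. Amer. Math. Soc. 150 (2022), 5165–5177.

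[MP] J. McCullough, I. Peeva, *Counterexamples to the Eisenbud–Goto regularity conjecture*, J. Amer. Math. Soc. 31 (2018), 473–496.

[MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[PS] I. Peeva, B. Sturmfels, *Syzygies of codimension 2 lattice ideals*, Math. Z. 229 (1998), 163–194.

[Ro] R. T. Rockafellar, *The elementary vectors of a subspace of $\mathbb R^N$*, in Combinatorial Mathematics and its Applications, Univ. North Carolina Press, 1969, 104–127.

[St1] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[St2] B. Sturmfels, *Equations defining toric varieties*, Proc. Sympos. Pure Math. 62, Part 2 (1997), 437–449.

[Va] J. D. Vaaler, *A geometric inequality with applications to linear forms*, Pacific J. Math. 83 (1979), 543–553.
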